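\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\de}{\partial}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

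\begin{document}

\title[Ricci curvature near singular fibers]{Ricci curvature of immortal K\"ahler-Ricci flows near singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the curvature of a collapsing immortal K\"ahler-Ricci flow on the whole manifold, singular fibers included. If the canonical model has quotient singularities, which is automatic in Kodaira dimension at most two, the Ricci curvature of the normalized flow is at most $\exp(C\sqrt{t\log t})$ and the full curvature is at most $e^{Ct}$. Hence the Ricci curvature of the unnormalized flow decays uniformly, with the optimal exponent $-1$. This establishes a conjecture of Hein, Lee and Tosatti up to a subexponential factor. For an arbitrary canonical model we prove the same Ricci bound with a weight that is subpolynomial in the distance to the singular fibers.
\end{abstract}

\maketitle
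\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Let $(X,\omega_0)$ be a compact K\"ahler manifold with semiample canonical bundle. The normalized K\"ahler-Ricci flow
\begin{equation}\label{krf}
\de_t\omega^\bullet=-\Ric(\omega^\bullet)-\omega^\bullet,\qquad \omega^\bullet(0)=\omega_0,
\end{equation}
then exists for all $t\geq0$. Suppose that the Kodaira dimension $m$ satisfies $0<m<\dim X$. Song-Tian \cite{ST} showed that the flow shrinks the fibers of the Iitaka fibration and converges weakly to a twisted K\"ahler-Einstein metric on the base.

Away from the singular fibers, Hein-Lee-Tosatti \cite{HLT} proved that the convergence is smooth and that the Ricci curvature stays bounded, and Kong \cite{Ko} estimated its derivatives. On the whole of $X$, the scalar curvature is bounded \cite{ST2} and tends to $-m$ \cite{ZZ}, the diameter is bounded \cite{JS}, and the flow converges in the Gromov-Hausdorff sense \cite{LTZ}.

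None of these results controls the Ricci tensor pointwise near a singular fiber, where regions of very high curvature form and no local model is known in general. As far as we know, the estimates available there are integral bounds with small exponent (see \cite{TZ,ZZ}) and the bound, doubly exponential in $t$, that comes from the classical second order estimate. The expected answer is the following.

\begin{conj}[{\cite[Remark 1.4]{HLT}}]\label{conj}
The Ricci curvature of $\omega^\bullet(t)$ is bounded on $X\times[0,\infty)$.
\end{conj}

The approach suggested in \cite{HLT} is a parabolic gluing construction, for some elliptic surfaces and Lefschetz fibered threefolds. Here we develop a method that needs no local model and allows arbitrary singular fibers.

\subsection{Setup}
Write $N=\dim X=m+n$, with $m,n>0$. Let $\pi:X\to B\subset\mathbb P^k$ be the Iitaka fibration onto the canonical model, with fibers $X_y$. Let $D\subset B$ consist of the singular points of $B$ and the critical values of $\pi$. Put $B^\circ=B\setminus D$, $X^\circ=\pi^{-1}(B^\circ)$, and
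\[
\delta=\min\{1,\dist_{\rm FS}(\cdot,D)\},\qquad \ell=1-\log\delta .
\]
Functions and forms on $B$ are identified with their pullbacks to $X$. Constants $C,c>0$ depend only on $(X,\omega_0)$ and on fixed auxiliary choices.

\subsection{Main result}
Our first theorem is an estimate on all of $X$.

\begin{thm}\label{main}
Suppose that $B$ is the image of a projective manifold under a finite morphism. Then for all $t\geq2$,
\begin{gather}
\sup_X|\Ric(\omega^\bullet(t))|\leq \exp\big(C\sqrt{t\log t}\,\big),\label{main1}\\
e^{-Ct}\omega_0\leq\omega^\bullet(t)\leq e^{Ct}\omega_0,\qquad \sup_X|\Rm(\omega^\bullet(t))|\leq e^{Ct}.\label{main2}
\end{gather}
\end{thm}

The hypothesis holds when $B$ has quotient singularities, by the covering theorem of Kresch-Vistoli \cite{KV}. Since $B$ carries a klt boundary by the canonical bundle formula \cite{FM,Fu}, it is automatic when $m\leq2$. In particular Theorem \ref{main} applies to every threefold in our setup.

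For the unnormalized flow $\tilde\omega(s)=e^t\omega^\bullet(t)$, $s=e^t-1$, the estimate \eqref{main1} gives
\[
\sup_X|\Ric(\tilde\omega(s))|\leq s^{-1+o(1)}.
\]
The exponent is optimal, because the mean scalar curvature is asymptotic to $-m/s$. In particular, for every $a>0$ the Ricci curvature of $e^{at}\omega^\bullet(t)$ tends to zero uniformly. So the theory of limits with two-sided Ricci bounds applies to all these blowups, whatever the base points. Exponential growth in \eqref{main2} cannot be avoided in general \cite{FZ}.

With no assumption on $B$ we obtain a weighted estimate.

\begin{thm}\label{main-gen}
For every $X$ as in the setup, on $X^\circ\times[2,\infty)$ we have
\[
|\Ric(\omega^\bullet(t))|\leq \exp\big(C\sqrt{(t+\ell)\log t}\,\big),\qquad |\Rm(\omega^\bullet(t))|\leq e^{C(t+\ell)} .
\]
\end{thm}

Thus the Ricci curvature is $e^{o(t)}$ outside the preimage of a neighborhood of $D$ of radius $\exp(-t^{2-a})$, for any $a>0$. It is also $e^{o(t)}$ in $L^p(X,\omega_0^N)$ for every $p<\infty$.

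\begin{rmk}
We do not prove Conjecture \ref{conj} itself. The factor in \eqref{main1} comes from an error term in Proposition \ref{step} that is linear in Perelman's soliton tensor, while the entropy only controls its square. The hypothesis on $B$ is used only in Proposition \ref{cover}.
\end{rmk}

\subsection{Overview of the proof}
Let $\e\approx e^{-t}$ and $L=\log(1/\e)$. We measure a local Ricci potential $U$ at scale $\tau$ by the distance $E(\tau)$ from $d^cU$ to the exact $1$-forms, in $L^2$ of a conjugate heat measure. This idea, together with the use of the Hodge heat flow and hypercontractivity, is taken from Jian-Song \cite{JS2}. They use the distance to the closed forms to bound the scalar curvature at finite time singularities, by a compactness argument that requires bounded entropy. Here the entropy is about $-nL$, so every estimate has to be effective.

Below the curvature scale, $E(\tau)/\sqrt\tau$ controls the full Ricci tensor. By evolving divergence-free vector fields backward in time, we show that this quotient grows toward small scales at most like $\exp(C\int\|\cS\|\,d\tau)$, where $\cS$ is the soliton tensor. This alone is useless, since $\cS\approx-P/2\tau$ for $\tau\gg\e$, where $P$ is the projection onto the fiber directions. The main point is that the fibers account for almost all of the entropy: the square integral of what remains of $\cS$ is $O(\log L)$. Moreover, the term $P/2\tau$ can be cancelled by damping the vector field in the fiber directions. Finally, there are only $O(L)$ dyadic scales above the curvature scale, and the Cauchy-Schwarz inequality gives $\exp(C\sqrt{L\log L})$.

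Both the count of scales and the analysis of the fiber directions rest on an oscillation estimate on the fibers whose constant degenerates only logarithmically.

\subsection{Organization of the paper}
Section \ref{s2} proves the oscillation estimate, and Section \ref{s3} deduces exponential bounds for the metric and its curvature. Section \ref{s4} treats the entropy, Section \ref{s5} compares $E$ at different scales, and Section \ref{s6} completes the proofs.

\section{Oscillation estimates on the fibers}\label{s2}

\subsection{Conventions}
We put $d^c=i(\bar\de-\de)$. Then $\Delta=\tr_\omega dd^c$ is the Riemannian Laplacian, and $dw\wedge d^cw\leq|dw|^2\omega$. Let $\chi$ be the multiple of the Fubini-Study form whose pullback represents $4\pi c_1(K_X)$, and let $\Omega$ be a volume form with $dd^c\log\Omega=\chi$. The symbol $\Vol$ refers to $\omega_0$. The number $V=\int_{X_y}\omega_0^n$ is independent of $y\in B^\circ$, and $\underline w$ denotes the fiber average of $w$ with respect to $\omega_0^n$.

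The function $\cJ_0=\chi^m\wedge\omega_0^n/\omega_0^N$ is locally comparable to the sum of the squared moduli of the $m\times m$ minors of $d\pi$. It has no zeros on $X^\circ$, so $\cJ_0\geq c\delta^C$ by the \L ojasiewicz inequality. Since $\Vol\{\delta<r\}\leq Cr^c$, the coarea formula gives, for Borel sets $A\subset X$ and $0<r<1$,
\begin{equation}\label{coarea}
\Vol(A)\leq Cr^c+Cr^{-C}\int_{\{\delta\geq r\}}\Vol_{X_y}(A\cap X_y)\,\chi^m(y).
\end{equation}

Fix $y\in B^\circ$ and put $Z=X_y$. By the implicit function theorem there is $r(y)=c\delta(y)^C$ with the following property. Each $x\in Z$ is the center of a holomorphic chart of $Z$ of radius $4r(y)$, in which $\omega_0$ lies between $\frac12$ and $2$ times the Euclidean form. Fix such charts. Let $B_x(r)$ be the coordinate ball of radius $r$, and let $w_r(x)$ be the Euclidean average of $w$ over $B_x(r)$.

\subsection{The basic estimate}
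For a real Lipschitz function $w$ on $Z$, set
\[
\|w\|_*^2=\sup\int_Zdw\wedge d^cw\wedge\omega_1\wedge\dots\wedge\omega_{n-1},
\]
where the $\omega_i$ range over the smooth semipositive closed forms in $[\omega_0|_Z]$. This is a variant of the complex Sobolev norm of Dinh-Sibony \cite{DS}.

\begin{prop}\label{osc}
If $0<r\leq r(y)$, then $\osc_Zw_r\leq C\|w\|_*\sqrt{\log(1/r)}$.
\end{prop}

\begin{proof}
We may assume $\|w\|_*=1$. Given $x\in Z$, take coordinates $z$ on $X$ centered at $x$, and let $G$ be a small multiple of $\log(r^2+|z|^2)$ times a fixed cutoff function. Then $-C\log(1/r)\leq G\leq0$, the form $\omega_G=\omega_0+dd^cG$ is K\"ahler, and $\omega_G\geq cr^{-2}\omega_0$ on $B_x(4r)$.

Testing with $\omega_G^{n-1}$ gives $r^{2-2n}\int_{B_x(4r)}|dw|^2\leq C$. By the Poincar\'e inequality, the average of $|w-w_r(x)|$ over $B_x(4r)$ is at most $C$. Hence $|w_r(x)-w_r(x')|\leq C$ whenever $x,x'$ are at distance at most $r$ in $Z$. Since $Z$ is connected, the range of $w_r$ is $C$-dense in its convex hull $I$.

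Put $T=\sum_{i<n}\omega_G^i\wedge\omega_0^{n-1-i}$. Then
\[
\int_ZdG\wedge d^cG\wedge T=-\int_ZG(\omega_G^n-\omega_0^n)\leq C\log(1/r).
\]
So for $v\geq0$ with $\|v\|_*\leq1$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{mv}
cv_r(x)\leq\int_Zv\,\omega_G^n=\int_Zv\,\omega_0^n-\int_Zdv\wedge d^cG\wedge T\leq\int_Zv\,\omega_0^n+C\sqrt{\log(1/r)}.
\end{equation}

Divide $I$ into $j$ intervals of equal length $2\lambda$. For one of them, with midpoint $a$, the set $\{|w-a|<\lambda\}$ has $\omega_0^n$-measure at most $V/j$. Apply \eqref{mv} to $v=(\lambda-|w-a|)_+$, at a point $x$ with $|w_r(x)-a|\leq C$. There $v_r(x)\geq\lambda-C$, so
\[
c(\lambda-C)\leq V\lambda/j+C\sqrt{\log(1/r)}.
\]
Taking for $j$ a large fixed integer completes the proof.
\end{proof}

\subsection{Two consequences}
For families over a disc, estimates of the following two kinds appear in \cite{DGG,Cao} and in \cite{LT}, respectively.

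\begin{cor}\label{psh}
If $\psi$ is a smooth $\omega_0$-psh function on $Z$, then
\[
\Vol_Z\{\psi\leq\sup_Z\psi-C\log(1/r)\}\leq Cr^2\qquad\text{for }0<r\leq r(y).
\]
In particular $\sup_Z\psi-\underline\psi\leq C\ell(y)$.
\end{cor}

\begin{proof}
Assume $\sup\psi=0$, and let $w=\max(\psi,-\lambda)$. For $T=\omega_1\wedge\dots\wedge\omega_{n-1}$ as above,
\[
\int_Z dw\wedge d^cw\wedge T=-\int_Z w\,dd^c\psi\wedge T\leq\lambda\int_Z(\omega_0+dd^c\psi)\wedge T=\lambda V.
\]
At a maximum point of $\psi$ we have $w_r\geq-1$, by the submean inequality. If $\lambda$ is a large fixed multiple of $\log(1/r)$, Proposition \ref{osc} gives $w_r\geq-\lambda/2$ everywhere. Now apply the Poincar\'e inequality on balls $B_x(r)$ that cover $Z$ with bounded overlap. This gives $\lambda^2\Vol_Z\{\psi\leq-\lambda\}\leq Cr^2\int_Z|dw|^2\leq Cr^2\lambda$. The last assertion follows by integrating over the levels.
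\end{proof}

\begin{cor}\label{dbar}
Let $\omega\in\e[\omega_0|_Z]$ be a K\"ahler form with $\omega\leq Q\omega_0$. Let $a_1,a_2$ be smooth real functions on $Z$, and let $\theta=d^ca_1+da_2$. Then for $0<r\leq r(y)$,
\[
\osc_Za_1+\osc_Za_2\leq C\big(\sqrt{\e\log(1/r)}+r\sqrt Q\big)\sup_Z|\theta|_\omega .
\]
\end{cor}

\begin{proof}
Let $\theta^c=-da_1+d^ca_2$, so that $\theta\wedge\theta^c\leq|\theta|^2_\omega\,\omega$. The mixed terms in $\theta\wedge\theta^c\wedge T$ integrate to zero by Stokes' theorem. Hence
\[
\int_Z(da_1\wedge d^ca_1+da_2\wedge d^ca_2)\wedge T=\int_Z\theta\wedge\theta^c\wedge T\leq\e V\sup|\theta|_\omega^2 ,
\]
and Proposition \ref{osc} bounds the oscillation of the local averages. For $a=a_1-ia_2$ we have $i\bar\de a=\theta^{0,1}$. The Cauchy-Pompeiu formula on the lines through the center of a chart then gives $|a-a_r|\leq Cr\sqrt Q\sup|\theta|_\omega$.
\end{proof}

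\section{Exponential bounds for the metric}\label{s3}

\subsection{Known estimates}
From now on $\e>0$ is small and $L=\log(1/\e)$. We work with the rescaled flow
\[
\omega(t)=\e\,\tilde\omega(2t/\e),\qquad t\in[\tfrac12,2].
\]
Its Riemannian metrics satisfy $\de_tg=-2\Ric$, and
\begin{equation}\label{back}
\omega(2)=(4+\e)\,\omega^\bullet\big(\log(1+4/\e)\big).
\end{equation}
Write $\square=\de_t-\Delta$ and $u=\log(\omega^N/\e^n\Omega)$. Then
\[
-2\Ric(\omega)=\chi+dd^cu,\qquad \square u=\tr_\omega\chi .
\]
After rescaling, the results of Song-Tian \cite{ST2} and the diameter bound of Jian-Song \cite{JS} read as follows.

\begin{lma}\label{known}
We can write $\omega=\e\omega_0+t\chi+dd^c\vp$ with $\de_t\vp=u$, and
\[
|\vp|+|u|+|\nabla u|+\tr_\omega\chi+|R|+\operatorname{diam}(X,\omega)\leq C .
\]
\end{lma}

\subsection{Barriers from the base}
The next lemma combines Ko\l odziej's capacity argument with the parabolic Schwarz lemma.

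\begin{lma}\label{barrier}
Let $t_0\in[\frac34,2]$. Let $w$ be a bounded $t_0\chi$-psh function on $X$ with $\Vol\{w>\vp(t_0)+a\e L\}\leq\e^{3N}$. Then at time $t_0$ we have $w\leq\vp+(a+1)\e L$, and
\[
e^{-C\Lambda}\omega_0\leq\omega\leq e^{C\Lambda}\omega_0,\qquad \Lambda=L+(\vp-w)_+/\e,
\]
where $C$ also depends on $a$.
\end{lma}

\begin{proof}
Let $v$ be $\omega_0$-psh with $-1\leq v\leq0$, and let $0<\beta\leq\e$. The function $w+\beta v$ is $(\e\omega_0+t_0\chi)$-psh, and its Monge-Amp\`ere measure is at least $\beta^N(\omega_0+dd^cv)^N$. The comparison principle gives
\[
\beta^N\operatorname{Cap}_{\omega_0}\{w>\vp+b+\beta\}\leq\int_{\{w>\vp+b\}}\omega^N\leq C\Vol\{w>\vp+b\}.
\]
Recall that $\Vol\leq C\operatorname{Cap}_{\omega_0}^2$ \cite{GZ}. So the numbers $V_j=\Vol\{w>\vp+a\e L+(2-2^{1-j})\e\}$ satisfy $V_{j+1}\leq C(2^{-j}\e)^{-2N}V_j^2$. By induction $V_j\leq4^{-Nj}\e^{3N}$, which proves the first claim.

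The Schwarz lemma gives $\square\log\tr_\omega\omega_0\leq A\tr_\omega\omega_0$ for a fixed $A$. Put $t_1=t_0-\e$. On $X\times(t_1,t_0]$ consider the upper semicontinuous function
\[
H+(A+1)w/\e,\qquad H=\log\big((t-t_1)\tr_\omega\omega_0\big)-(A+1)\vp/\e .
\]
At a maximum point, $\de_tH\geq0$. Also $-\e H/(A+1)$ touches $w$ from above up to a constant, so $\Delta H\leq C\e^{-1}\tr_\omega\chi\leq C/\e$. Since $\square\vp=u-N+\e\tr_\omega\omega_0+t\tr_\omega\chi$, at this point
\[
-C/\e\leq\square H\leq (t-t_1)^{-1}-\tr_\omega\omega_0+C/\e .
\]
Thus $(t-t_1)\tr_\omega\omega_0\leq C$ there. By the first claim and $|\de_t\vp|\leq C$, the maximum is at most $CL$. This gives $\log\tr_\omega\omega_0\leq C\Lambda$ at time $t_0$. The upper bound for $\omega$ follows, because $\omega^N\leq C\omega_0^N$.
\end{proof}

\begin{prop}\label{pole}
On $X^\circ\times[\frac34,2]$ we have $e^{-C(L+\ell)}\omega_0\leq\omega\leq e^{C(L+\ell)}\omega_0$.
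\end{prop}

\begin{proof}
Let $\Theta=V^{-1}\pi_*(\omega_0^{n+1})$ on $B^\circ$. Then $0\leq\Theta\leq C\delta^{-C}\chi$, since $\cJ_0\geq c\delta^C$. We first find $A>0$ and a smooth function $\kappa$ on $B^\circ$ with
\begin{equation}\label{kappa}
\Theta\leq A\chi+dd^c\kappa,\qquad -C\ell\leq\kappa\leq0 .
\end{equation}
Let $\tilde B\to B$ be a projective resolution that is an isomorphism over $B^\circ$. The form $\Theta$ extends to a closed positive current on $\tilde B$, namely a direct image from a resolution of the graph of $X\dashrightarrow\tilde B$. Write $\Theta=\Theta_0+dd^c\kappa_1$, with $\Theta_0$ smooth and $\kappa_1\leq0$ quasi-psh. The average of $\kappa_1$ over any ball of radius $r$ is at least $-C\log(1/r)$. Taking $r=c\delta^C$ and using the upper bound for $\Theta$ gives $\kappa_1\geq-C\ell$. There is an effective exceptional divisor, with Hermitian defining section $\sigma$ of norm at most $1$, such that $A_0\chi+dd^c\log|\sigma|^2$ agrees off the divisor with a K\"ahler form on $\tilde B$. Then $\kappa=\kappa_1+A_1\log|\sigma|^2$ satisfies \eqref{kappa} for large $A_1$.

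Fix $t$. Fiber integration gives $dd^c\underline\vp\geq-t\chi-\e\Theta$. Hence
\[
w=\frac t{t+A\e}\max\big(\underline\vp+\e\kappa,\,-\sup|\vp|\big)
\]
is a bounded $t\chi$-psh function on $B^\circ$, and it extends to one on $X$. The function $\vp/\e$ is $\omega_0$-psh on each fiber. So Corollary \ref{psh} gives
\begin{equation}\label{wlow}
\vp\leq w+C\e\ell\qquad\text{on }X^\circ .
\end{equation}
Also $w\leq\sup_{X_y}\vp+C\e$. Apply \eqref{coarea} with $r=\e^K$, and then Corollary \ref{psh} with $r=\e^{K'}$, where $K'\gg K\gg1$. This gives $\Vol\{w>\vp+a\e L\}\leq\e^{3N}$ for a fixed $a$. Lemma \ref{barrier} and \eqref{wlow} complete the proof.
\end{proof}

\subsection{Removing the pole}
We use Demailly's regularization $\rho_rv$ of a bounded $\chi'$-psh function $v$ on a compact K\"ahler manifold $(B',\chi')$. It is an average of $v$ at scale $r$ against a smooth kernel, so $|\nabla\rho_rv|\leq C\|v\|_\infty/r$. By \cite[Lemmas 2.1 and 2.3]{DDG} and \cite[Lemma 4.1]{KN}, there is a constant $A$ such that $v\leq\rho_rv+Ar^2$ and $\|\rho_rv-v\|_{L^1}\leq Cr^2$. Moreover, for $\beta>0$ and small $r_0$, the Kiselman-Legendre transform
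\[
v^\sharp=\inf_{0<r\leq r_0}\big(\rho_rv+Ar^2+Ar-\beta\log(r/r_0)\big)
\]
satisfies $\chi'+dd^cv^\sharp\geq-C(\beta+r_0)\chi'$.

\begin{prop}\label{cover}
Under the hypothesis of Theorem \ref{main}, $\e^C\omega_0\leq\omega\leq\e^{-C}\omega_0$ on $X\times[\frac34,2]$.
\end{prop}

\begin{proof}
Let $q:B'\to B$ be finite and surjective, with $B'$ a connected projective manifold. Choose a smooth function $b$ such that $\chi'=q^*\chi+dd^cb$ is K\"ahler. Let $w$ be the function from the previous proof, and put $v=q^*w/t-b$. This function is bounded and $\chi'$-psh. As $B$ is normal, $q$ is open, and the \L ojasiewicz inequality gives
\begin{equation}\label{open}
\dist(y',q^{-1}(y_1))\leq C\dist(q(y'),y_1)^c\qquad(y'\in B',\ y_1\in B).
\end{equation}

Let $x\in X$ and $y'\in q^{-1}(\pi(x))$, and let $r$ be small. Consider the coordinate ball in $X$ of radius $r^{C_0}$ about $x$, with $C_0$ large and fixed. The average of $\ell$ over this ball is at most $C\log(1/r)$, because $-\ell$ is bounded below by a fixed quasi-psh function. By the submean inequality for $\vp$ and \eqref{wlow}, the ball contains a point $x_1\in X^\circ$ with
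\[
w(x_1)\geq\vp(x)-C\e\log(1/r)-Cr .
\]
By \eqref{open}, $\pi(x_1)$ has a preimage $y''$ within distance $r^2$ of $y'$. Then $v(y'')\leq\rho_rv(y')+Cr$, and therefore
\[
\rho_rv(y')+b(y')\geq\vp(x)/t-C_1\e\log(1/r)-Cr .
\]
Form $v^\sharp$ with $\beta=C_1\e$ and $r_0=\e^K$. The last inequality gives $t(v^\sharp+b)(y')\geq\vp(x)-CK\e L$. For a suitable $C_2$, the function
\[
w^\sharp(y)=t\max_{y'\in q^{-1}(y)}\Big(\frac{v^\sharp}{1+C_2\e}+b\Big)(y')
\]
is $t\chi$-psh on a Zariski open set. It is bounded, so it extends to a $t\chi$-psh function on $X$, which satisfies $w^\sharp\geq\vp-CK\e L$.

On the other hand $v^\sharp\leq\rho_{r_0}v+2Ar_0$. So $v^\sharp\leq v+\e$ outside a subset of $B'$ of measure at most $Cr_0^2/\e$. If $K$ is large, \eqref{coarea} gives $\Vol\{w^\sharp>w+C\e\}\leq\e^{3N}$. Since $w\leq\vp+C\e L$ by Lemma \ref{barrier}, that lemma applies to $w^\sharp$, and it gives the result.
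\end{proof}

From now on we fix a point $x$. In the setting of Theorem \ref{main-gen} we take $x\in X^\circ$ and put $\Lambda=L+\ell(x)$. In the setting of Theorem \ref{main} the point $x\in X$ is arbitrary and $\Lambda=L$.

The interior estimates of Sherman-Weinkove \cite[Theorem 1.1]{SW} bound the curvature and its derivatives on a ball by powers of three quantities: the inverse radius, the inverse elapsed time, and the constant of equivalence between $\omega$ and $\omega_0$. Hence Propositions \ref{pole} and \ref{cover} give
\begin{equation}\label{curv}
\tr_\omega\omega_0+|\Rm|+|\nabla\Rm|\leq e^{C\Lambda}\qquad\text{on }B_{\omega_0}(x,e^{-C\Lambda})\times[1,2].
\end{equation}

\section{The entropy of the collapsing flow}\label{s4}

\subsection{Conjugate heat measures}
Put $\tau=2-t\in(0,1]$. Let $d\nu_\tau=(4\pi\tau)^{-N}e^{-f}dg$ be the conjugate heat measure based at $(x,2)$, and let $\|\cdot\|_p$ be the norm of $L^p(\nu_\tau)$. We write $\Div_f=\Div-\ip{\nabla f}{\cdot}$ and
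\[
\cS=\Ric+\nabla^2f-\frac g{2\tau}.
\]
Recall that $\frac d{dt}\int F\,d\nu=\int\square F\,d\nu$. A function is \emph{caloric} if $\square F=0$.

Let $\cN$ and $\mathcal W$ be the pointed Nash and Perelman entropies. Then $\cN$ is nonincreasing, $\mathcal W(1)=-\int_0^12\tau\|\cS\|_2^2\,d\tau$, and $\mathcal W\geq\cN-C$, since $R\geq-C$ \cite{Per,Bam}. Bamler \cite[Theorems 7.1 and 8.1]{Bam} proves that the density of $\nu_\tau$ is at most $C\tau^{-N}e^{-\cN(\tau)}$, and that a ball of bounded radius about $x$ at time $2$ has volume at most $Ce^{\cN(1)}$. By Lemma \ref{known}, $\cN(1)\geq-nL-C$. Therefore
\begin{equation}\label{ent}
\int_0^12\tau\|\cS\|_2^2\,d\tau\leq nL+C,\qquad d\nu_\tau\leq C\tau^{-N}\omega_0^N .
\end{equation}
We also have
\begin{equation}\label{fisher}
\|\nabla f\|_2^2\leq C/\tau,\qquad \int_0^1\|\Ric\|_2^2\,d\tau\leq C,\qquad \|\nabla f\|_4^2\leq C\|\nabla^2f\|_2 .
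\end{equation}
The first bound is \cite[Proposition 5.13]{Bam}. The second follows from $\square R=2|\Ric|^2$. The third follows from $\int|\nabla f|^4d\nu=\int\Div(|\nabla f|^2\nabla f)\,d\nu$. Consequently, for $\sigma\leq\frac13$,
\begin{equation}\label{hess}
\int_{\sigma/2}^{3\sigma}\|\nabla^2f\|_2^2\,d\tau\leq CL/\sigma .
\end{equation}

Two dimension-free inequalities will be used. The first is hypercontractivity \cite[Theorem 12.1]{Bam}: the heat flow from scale $3\tau$ to scale $\tau$ has norm at most $1$ from $L^2$ to $L^4$, and from $L^{4/3}$ to $L^2$. The second is Wang's Harnack inequality for Ricci flows \cite{KS}: if $\Phi$ is the heat operator from time $t'$ to time $t$ and $F\geq0$, then
\begin{equation}\label{harnack}
(\Phi F)^2(x_1)\leq\Phi(F^2)(x_2)\exp\frac{d_t(x_1,x_2)^2}{2(t-t')} .
\end{equation}

If $a_1,a_2$ are caloric, then $\theta=d^ca_1+da_2$ solves the Hodge heat equation $\de_t\theta=\Delta\theta-\Ric(\theta)$. In particular $\square|\theta|^2=-2|\nabla\theta|^2$, and $|\theta|$ is a subsolution of the heat equation.

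\subsection{Vertical derivatives}
Let $0\leq\eta\leq1$ be a smooth function pulled back from $B$, with $\eta=0$ on $\{\delta\leq\e^K\}$ and $\eta=1$ on $\{\delta\geq2\e^K\}$. By \eqref{ent} we can fix $K$ so that
\begin{equation}\label{bad}
\nu_\tau\{\eta<1\}\leq\e\qquad\text{for }\tau\geq\e .
\end{equation}
On $\supp\eta$, Proposition \ref{pole} gives $\e^C\omega_0\leq\omega\leq\e^{-C}\omega_0$. Put $h=\sqrt{\e L}$. Corollary \ref{dbar}, with $r$ a large power of $\e$, shows that every fiber $X_y\subset\supp\eta$ satisfies
\begin{equation}\label{vosc}
\osc_{X_y}a_1+\osc_{X_y}a_2\leq Ch\sup_{X_y}|d^ca_1+da_2|,\qquad \operatorname{diam}_\omega X_y\leq Ch .
\end{equation}
The second bound follows from the first, applied to smooth approximations of distance functions.

Let $P$ be the $\omega$-orthogonal projection onto $\ker d\pi$ on $X^\circ$. It commutes with the complex structure $J$. Put $\tilde P=\eta P$, $|\theta|_v^2=\ip{\tilde P\theta}\theta$ and $\|\theta\|_v^2=\int|\theta|_v^2\,d\nu_\tau$.

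\begin{lma}\label{divP}
There is a function $\psi$ with $\int_0^1\|\nabla\psi\|_2^2\,d\tau\leq CL^2$ such that $|\ip{\Div\tilde P}Y|\leq2|\nabla\psi|\,|Y|_v$ for all tangent vectors $Y$.
\end{lma}

\begin{proof}
Up to a constant factor, $\cJ=\chi^m\wedge\omega^n/\omega^N$ is the Jacobian of $\pi$ on the horizontal spaces. For a vertical field $Y$, the coarea formula gives $\Div Y=\Div_{X_y}Y-Y(\log\cJ)$. For a horizontal field $Y$ we have $\ip P{\nabla Y}=0$, because the fibers are minimal. Hence $\Div P=-P\nabla\log\cJ$. As $P\nabla\eta=0$, we get $\Div\tilde P=-\tilde P\nabla\log\cJ$.

Up to a constant factor, $\cJ$ is also the squared norm of the holomorphic section $\Lambda^md\pi$. In the Bochner formula for this section, the Ricci curvature of $X$ cancels against the time derivative of the metric. This leaves $\square\log\cJ\leq C\tr_\omega\chi\leq C$. Fix $K'$ with $\cJ\geq\e^{K'}$ on $\supp\eta$, and let $\psi=\log(\cJ+\e^{K'})$. Then $\square\psi\leq C$ and $0\leq\psi+K'L\leq CL$, and $|\nabla\log\cJ|\leq2|\nabla\psi|$ on $\supp\eta$. It remains to integrate $\square(\psi+K'L)^2\leq CL-2|\nabla\psi|^2$.
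\end{proof}

\begin{prop}\label{vert}
Let $h^2\leq\sigma\leq1$, and let $a_1,a_2$ be caloric for $\tau\leq\sigma$. Then $\theta=d^ca_1+da_2$ satisfies
\[
\int_0^\sigma\|\theta\|_v^2\,d\tau\leq ChL\sqrt\sigma\,\|\theta(\sigma)\|_4^2 .
\]
\end{prop}

\begin{proof}
Let $M^2$ be the caloric function equal to $|\theta|^2$ at $\tau=\sigma$. Then $|\theta|\leq M$ and $\|M\|_4\leq\|\theta(\sigma)\|_4$. So the interval $[\sigma-h^2,\sigma]$ contributes at most $h^2\|\theta(\sigma)\|_4^2$.

Let $\tau\leq\sigma-h^2$. By \eqref{harnack} and the diameter bound in \eqref{vosc}, we have $\sup_{X_y}|\theta|\leq C\inf_{X_y}M$ for each fiber in $\supp\eta$. Thus $|a_i-\underline{a_i}|\leq ChM$ on $\supp\eta$. Since $\tilde P\nabla\underline{a_i}=0$, integration by parts gives
\begin{align*}
\|\theta\|_v^2&\leq\int|a_1-\underline{a_1}|\,|\Div_f(\tilde PJ\theta)|\,d\nu+\int|a_2-\underline{a_2}|\,|\Div_f(\tilde P\theta)|\,d\nu\\
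&\leq Ch\Big(\|M\|_2\|\nabla\theta\|_2+\|M\|_4^2\big(\|\nabla\psi\|_2+\|\nabla f\|_2\big)\Big).
\end{align*}
Now integrate in $\tau$, using $2\int_0^\sigma\|\nabla\theta\|_2^2\,d\tau\leq\|\theta(\sigma)\|_2^2$, Lemma \ref{divP} and \eqref{fisher}.
\end{proof}

The function $f$ is not caloric, but over short times $e^{if}$ is close to a caloric function.

\begin{lma}\label{vf}
For $16h^2\leq\sigma\leq\frac13$ we have $\int_\sigma^{2\sigma}\|\nabla f\|_v^2\,d\tau\leq CL^{3/2}(h^2/\sigma)^{1/4}$.
\end{lma}

\begin{proof}
Let $\beta=\sigma(h^2/\sigma)^{1/4}\leq\sigma/2$ and $\sigma'\in[\sigma,3\sigma]$. Let $w$ be caloric with $w=e^{if}$ at $\tau=\sigma'$, and put $z=w-e^{if}$. Since $\square f=-2\Delta f+|\nabla f|^2-R+N/\tau$, \eqref{fisher} gives $\|\square z\|_2\leq C(\|\nabla^2f\|_2+1/\tau)$. From $\frac d{dt}\|z\|_2^2\leq-2\|\nabla z\|_2^2+2\|z\|_2\|\square z\|_2$ we obtain
\[
\int_{\sigma'-\beta}^{\sigma'}\|\nabla z\|_2^2\,d\tau\leq\beta\int_{\sigma'-\beta}^{\sigma'}\|\square z\|_2^2\,d\tau .
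\]
Apply Proposition \ref{vert} to the real and imaginary parts of $w$. As $|\nabla e^{if}|_v=|\nabla f|_v$, we find
\[
\int_{\sigma'-\beta}^{\sigma'}\|\nabla f\|_v^2\,d\tau\leq ChL\sqrt\sigma\,\|\nabla^2f(\sigma')\|_2+C\beta\int_{\sigma'-\beta}^{\sigma'}\big(\|\nabla^2f\|_2^2+\sigma^{-2}\big)d\tau .
\]
Integrate over $\sigma'\in[\sigma,3\sigma]$ and divide by $\beta$. By \eqref{hess}, the integral in the statement is at most $ChL^{3/2}\sqrt\sigma/\beta+C\beta L/\sigma$, which is the claimed bound.
\end{proof}

\subsection{The entropy not used by the fibers}
Put $\tau_1=\e L^{15}$, and define
\[
\cS_*=\cS\quad\text{for }\tau<\tau_1,\qquad \cS_*=\cS+\frac{\tilde P}{2\tau}\quad\text{for }\tau\geq\tau_1 .
\]

\begin{prop}\label{budget}
We have $\int_0^{1/6}\tau\|\cS_*\|_2^2\,d\tau\leq C\log L$.
\end{prop}

\begin{proof}
For $\tau\geq\tau_1$, since $P$ has rank $2n$,
\[
2\tau\|\cS_*\|_2^2=2\tau\|\cS\|_2^2+2\int\ip{\Ric+\nabla^2f}{\tilde P}\,d\nu-\frac n\tau\int(2\eta-\eta^2)\,d\nu .
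\]
By \eqref{bad}, the last integral is at least $1-\e$. By \eqref{fisher}, the Ricci term has bounded integral in $\tau$. Integration by parts and Lemma \ref{divP} give
\[
\int\ip{\nabla^2f}{\tilde P}\,d\nu=\|\nabla f\|_v^2-\int\ip{\Div\tilde P}{\nabla f}\,d\nu\leq\|\nabla f\|_v^2+2\|\nabla\psi\|_2\|\nabla f\|_v .
\]
Take $\sigma=2^j\tau_1\leq\frac16$. By Lemmas \ref{divP} and \ref{vf}, the integral of the right side over $[\sigma,2\sigma]$ is at most $CL^{7/4}(h^2/\sigma)^{1/8}=C2^{-j/8}$. Summing over $j$ and using \eqref{ent}, we get
\[
\int_0^{1/6}2\tau\|\cS_*\|_2^2\,d\tau\leq nL+C-n(1-\e)\log\frac1{6\tau_1}\leq C\log L.\qedhere
\]
\end{proof}

\section{Comparison between scales}\label{s5}
For a smooth real function $U$ on space-time, define
\[
E_U(\tau)=\inf_{w\in C^\infty(X,\mathbb R)}\|d^cU+dw\|_2 .
\]
The infimum is attained by a smooth form $\theta$ with $\Div_f\theta=0$. If $U$ is caloric, then $E_U$ is nondecreasing in $\tau$, as one sees by evolving $w$ by the heat equation. The following much stronger statement is our main estimate.

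\begin{prop}\label{step}
Let $0<\tau_a<\tau_b\leq\frac16$ and $\Gamma=\tau_b/\tau_a$. Assume that one of the following holds:
\begin{enumerate}
\item[(i)] $\tau_b\leq\tau_1$;
\item[(ii)] $\tau_a\geq\tau_1$ and $\Gamma^{25}\leq\tau_a/(\e L^3)$.
\end{enumerate}
If $U$ is caloric for $\tau\leq\tau_b$, then
\[
\frac{E_U(\tau_a)}{\sqrt{\tau_a}}\leq C\exp\Big(3\int_{\tau_a}^{\tau_b}\|\cS_*\|_2\,d\tau\Big)\frac{E_U(\tau_b)}{\sqrt{\tau_b}} .
\]
\end{prop}

\begin{proof}
By monotonicity we may assume $\Gamma\geq27$ and $E_U(\tau_a)>0$. Let $\theta=d^cU+dw$, where $w$ is caloric and realizes the infimum at $\tau_b$. Put $\sigma=\tau_b/3$. By hypercontractivity,
\begin{equation}\label{th4}
\|\theta(\sigma)\|_4\leq E_U(\tau_b).
\end{equation}

\smallskip
\noindent\emph{Step 1: the dual flow.}
Let $Z(\tau_a)$ be the vector field dual to the minimizing form at $\tau_a$, scaled to have norm one. Then $\Div_fZ=0$ and $\int\theta(Z)\,d\nu=E_U(\tau_a)$ at $\tau=\tau_a$. Put $\cL=\Delta-2\nabla_{\nabla f}$, and solve on $[\tau_a,\sigma]$ the linear parabolic system
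\begin{equation}\label{dual}
\de_\tau Z=\cL Z-\Ric(Z)-Y .
\end{equation}
The damping term is $Y=\tilde PZ/2\tau$ in case (ii) for $\tau\geq3\tau_a$, and $Y=0$ otherwise.

The operator $\de_\tau-\cL$ is adjoint to the heat operator with respect to the measures $\nu_\tau$, and $\frac d{d\tau}\int F\,d\nu=\int(\de_\tau-\cL)F\,d\nu$. Integrating by parts, we find that every solution $\vartheta$ of the Hodge heat equation for $1$-forms satisfies
\begin{equation}\label{pair}
\frac d{d\tau}\int\vartheta(Z)\,d\nu=-\int\vartheta(Y)\,d\nu .
\end{equation}
Take for $\vartheta$ the differential of an arbitrary caloric function. It follows that $\zeta=\Div_fZ$ solves
\begin{equation}\label{zeta}
(\de_\tau-\cL)\zeta=-\Div_fY,\qquad\zeta(\tau_a)=0 .
\end{equation}
Since $\de_\tau g=2\Ric$, equation \eqref{dual} also gives
\begin{equation}\label{norm}
(\de_\tau-\cL)|Z|^2=-2|\nabla Z|^2-2\ip YZ,\qquad\ip YZ\geq0 .
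\end{equation}
So $|Z|$ is a subsolution of $\de_\tau-\cL$. The dual form of hypercontractivity gives
\begin{equation}\label{Z4}
\|Z(\tau)\|_4\leq\|Z(\tau/3)\|_2\leq1\qquad\text{for }3\tau_a\leq\tau\leq\sigma .
\end{equation}

\smallskip
\noindent\emph{Step 2: the errors caused by the damping.}
We claim that
\begin{equation}\label{errors}
\int_{\tau_a}^\sigma\frac\tau{\tau_a}\|\zeta\|_2^2\,d\tau\leq C,\qquad \int_{\tau_a}^\sigma\Big|\int\theta(Y)\,d\nu\Big|\,d\tau\leq C\Gamma^{-1/2}E_U(\tau_b).
\end{equation}
In case (i), $Y$ and $\zeta$ vanish. In case (ii), put $\mu=hL\sqrt{\tau_b}/\tau_a$. The assumption on $\Gamma$ says that $\mu\leq\Gamma^{-12}$. For any $1$-form $\vartheta$ we have
\begin{equation}\label{damp}
\Big|\int\vartheta(Y)\,d\nu\Big|\leq\|\vartheta\|_v/\tau .
\end{equation}
By Proposition \ref{vert}, \eqref{th4} and the Cauchy-Schwarz inequality, the second integral in \eqref{errors} is at most $C\mu^{1/2}E_U(\tau_b)$. This proves the second claim.

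For the first claim, \eqref{zeta} gives
\[
\frac d{d\tau}\|\zeta\|_4^4=12\int\zeta^2\big(\ip Y{\nabla\zeta}-|\nabla\zeta|^2\big)d\nu\leq3\|\zeta\|_4^2\|Y\|_4^2 .
\]
By \eqref{Z4}, $\|Y\|_4\leq1/\tau$, so $\|\zeta\|_4\leq C\tau_a^{-1/2}$.

Next fix $\tau'\leq\sigma$, and let $v$ be caloric with $|v|\leq1$ at $\tau=\tau'$. Then $|\nabla v|^2\leq(\tau'-\tau)^{-1}$, by the maximum principle. By \eqref{pair} and \eqref{damp},
\[
\Big|\int v\zeta\,d\nu_{\tau'}\Big|\leq\int_{\tau_a}^{\tau'}\|dv\|_v\,\frac{d\tau}\tau .
\]
Put $\beta=\tau_a\sqrt\mu$. The part of the integral with $\tau\geq\tau'-\beta$ is at most $2\sqrt\beta/\tau_a$. For the rest, apply Proposition \ref{vert} starting at scale $\tau'-\beta$, where $\|dv\|_4^2\leq1/\beta$. This bounds the rest by $C\tau_a^{-1/2}(hL\sqrt{\tau_b}/\beta)^{1/2}$. Both quantities are $O(\mu^{1/4}\tau_a^{-1/2})$, so $\|\zeta\|_1\leq C\mu^{1/4}\tau_a^{-1/2}$. Therefore
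\[
\|\zeta\|_2\leq\|\zeta\|_1^{1/3}\|\zeta\|_4^{2/3}\leq C\mu^{1/12}\tau_a^{-1/2}.
\]
The first integral in \eqref{errors} is thus at most $C\Gamma^2\mu^{1/6}\leq C$.

\smallskip
\noindent\emph{Step 3: decay of $Z$.}
The weighted Bochner-Yano formula gives
\[
\int(\Ric+\nabla^2f)(Z,Z)\,d\nu=\int\big(\zeta^2-\nabla_iZ^j\nabla_jZ^i\big)d\nu\leq\|\zeta\|_2^2+\|\nabla Z\|_2^2 .
\]
For $\tau\geq3\tau_a$, in both cases, the damping was chosen so that
\[
(\Ric+\nabla^2f)(Z,Z)=\frac{|Z|^2}{2\tau}+\cS_*(Z,Z)-\ip YZ .
\]
When we insert these two facts into the integral of \eqref{norm}, the terms involving $Y$ cancel. What remains is
\[
\frac d{d\tau}\|Z\|_2^2\leq-\frac{\|Z\|_2^2}\tau+2\|\cS_*\|_2\|Z\|_4^2+2\|\zeta\|_2^2 .
\]
Let $p(\tau)=(\tau/\tau_a)\|Z\|_2^2$. Then $p\leq3$ on $[\tau_a,3\tau_a]$. For $\tau\geq3\tau_a$, \eqref{Z4} gives
\[
p'(\tau)\leq6\|\cS_*\|_2\,p(\tau/3)+2(\tau/\tau_a)\|\zeta\|_2^2 .
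\]
Apply Gr\"onwall's inequality to the running maximum of $p$, and use \eqref{errors}. We obtain
\[
\|Z(\sigma)\|_2\leq C\Gamma^{-1/2}\exp\Big(3\int_{\tau_a}^{\tau_b}\|\cS_*\|_2\,d\tau\Big).
\]
Finally, \eqref{pair} and \eqref{errors} give
\[
E_U(\tau_a)\leq\|\theta(\sigma)\|_2\|Z(\sigma)\|_2+C\Gamma^{-1/2}E_U(\tau_b),
\]
and the proposition follows from \eqref{th4}.
\end{proof}

\section{Proof of the main theorems}\label{s6}
The flow is smooth on bounded time intervals. So by \eqref{back}, it suffices to estimate $\omega(2)$ at $x$ for small $\e$.

\subsection{Metric and curvature bounds}
The bounds \eqref{main2}, and the bound for $\Rm$ in Theorem \ref{main-gen}, are contained in Proposition \ref{cover} and \eqref{curv}.

\subsection{Ricci curvature bounds}
It remains to show that
\begin{equation}\label{goal}
|\Ric|(x,2)\leq\exp\big(C\sqrt{\Lambda\log L}\,\big).
\end{equation}

\smallskip
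\noindent\emph{Step 1: a local Ricci potential.}
Let $\mathcal O\subset\mathbb P^k$ be a ball of fixed small radius about $\pi(x)$. Choose a smooth function $\varrho$ on $\mathbb P^k$ with $dd^c\varrho=\chi$ on $\mathcal O$, and with $C^2$ norm bounded independently of $x$. Put $U=u+\varrho$ and $F=\square U$. By Lemma \ref{known}, $|\nabla U|+|F|\leq C$ on $X$. On $\pi^{-1}(\mathcal O)$ we have $F=0$ and $dd^cU=-2\Ric(\omega)$.

Let $\xi$ be a smooth function on $\mathbb P^k$ with $0\leq\xi\leq1$, with $\xi(\pi(x))=0$, and with $\xi=1$ outside $\mathcal O$. On $X$ we have $|\nabla\xi|+|\Delta\xi|\leq C$, so $\frac d{d\tau}\int\xi^{2j}d\nu\leq C_j\int\xi^{2j-2}d\nu$. Using $j=1,2,3$ gives $\|F\|_2^2\leq C\tau^3$.

Given $\tau_b$, let $U'$ be the caloric function equal to $U$ at $\tau_b$, and put $z=U-U'$. Then $|\nabla z|\leq C$, and by \eqref{fisher},
\[
\frac d{dt}\|\nabla z\|_2^2=-2\|\nabla^2z\|_2^2-2\int F\big(\Delta z-\ip{\nabla f}{\nabla z}\big)d\nu\leq-\|\nabla^2z\|_2^2+C\tau .
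\]
Therefore
\begin{equation}\label{source}
\sup_{\tau\leq\tau_b}\|\nabla z\|_2^2+\int_0^{\tau_b}\|\nabla^2z\|_2^2\,d\tau\leq C\tau_b^2 .
\end{equation}
Put $e(\tau)=1+E_U(\tau)/\sqrt\tau$. Suppose that $\tau_a,\tau_b$ are as in Proposition \ref{step}, and that $\tau_b\leq\sqrt{\tau_a}$. That proposition, applied to $U'$, and \eqref{source} give
\begin{equation}\label{iter}
e(\tau_a)\leq C\exp\Big(3\int_{\tau_a}^{\tau_b}\|\cS_*\|_2\,d\tau\Big)e(\tau_b).
\end{equation}

\smallskip
\noindent\emph{Step 2: the smallest scale.}
Choose a cutoff function $0\leq\xi_0\leq1$ with $\xi_0(x)=1$. We take it supported in $\pi^{-1}(\mathcal O)$ and in the ball of \eqref{curv}, with $C^2(\omega_0)$ norm at most $e^{C\Lambda}$. Since $\square|\Ric|^2\leq C|\Rm|^3$, \eqref{curv} gives $\square(\xi_0|\Ric|^2)\leq e^{C_3\Lambda}$ for some $C_3\geq2$. Put $\tau_*=e^{-C_3\Lambda}<\tau_1$. Then
\[
|\Ric|^2(x,2)\leq1+\frac1{\tau_*}\int_0^{\tau_*}\!\int\xi_0|\Ric|^2\,d\nu\,d\tau .
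\]
Define $U'$ and $z$ with $\tau_b=\tau_*$. Let $\theta=d^cU'+dw$, where $w$ is caloric and realizes $E_U(\tau_*)$. On the support of $\xi_0$ we have $-2\Ric(\omega)=d\theta+dd^cz$. Also $2\int_0^{\tau_*}\|\nabla\theta\|_2^2\,d\tau\leq E_U(\tau_*)^2$. Together with \eqref{source}, this gives
\begin{equation}\label{term}
|\Ric|(x,2)\leq Ce(\tau_*).
\end{equation}

\smallskip
\noindent\emph{Step 3: iteration.}
Starting from $\tau_*$, pass repeatedly from a scale $\tau$ to the scale
\[
\min\{\sqrt\tau,\tau_1\}\ \text{ if }\tau<\tau_1,\qquad
\min\Big\{\sqrt\tau,\ \tau\Big(\frac\tau{\e L^3}\Big)^{1/25},\ \frac16\Big\}\ \text{ if }\tau\geq\tau_1 .
\]
The estimate \eqref{iter} applies at every step. Apart from the two steps that end at $\tau_1$ and at $\frac16$, each step either halves $\log(1/\tau)$, or multiplies $\log(\tau/\e L^3)\geq1$ by $26/25$. So the scale $\frac16$ is reached after at most $C\log\Lambda$ steps. Since $|\nabla U|\leq C$, we have $e(\frac16)\leq C$. By Proposition \ref{budget},
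\[
\int_{\tau_*}^{1/6}\|\cS_*\|_2\,d\tau\leq\Big(\log\frac1{\tau_*}\Big)^{1/2}\Big(\int_0^{1/6}\tau\|\cS_*\|_2^2\,d\tau\Big)^{1/2}\leq C\sqrt{\Lambda\log L}.
\]
Multiplying the inequalities \eqref{iter} gives $e(\tau_*)\leq\Lambda^C\exp(C\sqrt{\Lambda\log L})$. With \eqref{term} this proves \eqref{goal}, and hence Theorems \ref{main} and \ref{main-gen}.\qed

\begin{thebibliography}{99}
\bibitem{Bam} R. Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.
\bibitem{Cao} J. Cao, \emph{Asymptotics of small eigenvalues on degenerations of K\"ahler manifolds}, arXiv:2605.08023.
\bibitem{DDG} J.-P. Demailly, S. Dinew, V. Guedj, H.H. Pham, S. Ko\l odziej, A. Zeriahi, \emph{H\"older continuous solutions to Monge-Amp\`ere equations}, J. Eur. Math. Soc. 16 (2014).
\bibitem{DGG} E. Di Nezza, V. Guedj, H. Guenancia, \emph{Families of K\"ahler-Einstein metrics}, J. Eur. Math. Soc. 25 (2023).
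\bibitem{DS} T.-C. Dinh, N. Sibony, \emph{Decay of correlations and the central limit theorem for meromorphic maps}, Comm. Pure Appl. Math. 59 (2006).
\bibitem{FZ} F.T.-H. Fong, Y. Zhang, \emph{Local curvature estimates of long-time solutions to the K\"ahler-Ricci flow}, Adv. Math. 375 (2020).
\bibitem{Fu} O. Fujino, \emph{Some remarks on the minimal model program for log canonical pairs}, J. Math. Sci. Univ. Tokyo 22 (2015).
\bibitem{FM} O. Fujino, S. Mori, \emph{A canonical bundle formula}, J. Differential Geom. 56 (2000).
\bibitem{GZ} V. Guedj, A. Zeriahi, \emph{Degenerate complex Monge-Amp\`ere equations}, EMS Tracts in Mathematics 26, 2017.
\bibitem{HLT} H.-J. Hein, M.-C. Lee, V. Tosatti, \emph{Collapsing immortal K\"ahler-Ricci flows}, arXiv:2405.04208.
\bibitem{JS} W. Jian, J. Song, \emph{Diameter estimates for long-time solutions of the K\"ahler-Ricci flow}, Geom. Funct. Anal. 32 (2022).
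\bibitem{JS2} W. Jian, J. Song, \emph{Type I estimates for the K\"ahler-Ricci flow I}, arXiv:2609.39620.
\bibitem{KN} S. Ko\l odziej, N.C. Nguyen, \emph{Stability and regularity of solutions of the Monge-Amp\`ere equation on Hermitian manifolds}, Adv. Math. 346 (2019).
\bibitem{Ko} W. Kong, \emph{Higher-order Ricci estimates along immortal K\"ahler-Ricci flows}, arXiv:2603.24380.
\bibitem{KS} E. Kopfer, K.-T. Sturm, \emph{Functional inequalities for the heat flow on time-dependent metric measure spaces}, J. Lond. Math. Soc. 104 (2021).
\bibitem{KV} A. Kresch, A. Vistoli, \emph{On coverings of Deligne-Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. 36 (2004).
\bibitem{LTZ} M.-C. Lee, V. Tosatti, J. Zhang, \emph{Gromov-Hausdorff limits of immortal K\"ahler-Ricci flows}, arXiv:2602.19913.
\bibitem{LT} Y. Li, V. Tosatti, \emph{Diameter bounds for degenerating Calabi-Yau metrics}, J. Differential Geom. 127 (2024).
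\bibitem{Per} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.
\bibitem{SW} M. Sherman, B. Weinkove, \emph{Interior derivative estimates for the K\"ahler-Ricci flow}, Pacific J. Math. 257 (2012).
\bibitem{ST} J. Song, G. Tian, \emph{Canonical measures and K\"ahler-Ricci flow}, J. Amer. Math. Soc. 25 (2012).
\bibitem{ST2} J. Song, G. Tian, \emph{Bounding scalar curvature for global solutions of the K\"ahler-Ricci flow}, Amer. J. Math. 138 (2016).
\bibitem{TZ} G. Tian, Z. Zhang, \emph{Convergence of K\"ahler-Ricci flow on lower-dimensional algebraic manifolds of general type}, Int. Math. Res. Not. (2016).
\bibitem{ZZ} L. Zhang, Z. Zhang, \emph{Convergence of scalar curvature of long time K\"ahler-Ricci flow on K\"ahler manifold}, arXiv:2606.17402.
\end{thebibliography}

\end{document}
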